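\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent Proof.\ }{\hfill$\Box$\medskip}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\N{\mathbb N}

\begin{document}

\title{Return Probabilities for the Reflected Random Walk on $\mathbb N_0$ without Moment Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_{n+1}=|X_n+Y_{n+1}|$, where the $Y_n$ are i.i.d.\ with an aperiodic law $\mu$ on $\Z$ charging both half-lines, and let $S_n=Y_1+\cdots+Y_n$. With no other assumption, we prove that $\P_x[X_n=y]\sim h(x)\nu(y)w_n$, where $h$, $\nu$ and $w_n$ are explicit. Whenever the return probabilities decay exponentially, $w_n$ is equivalent to a multiple of $\P[S_n=0]/n$; this yields a necessary and sufficient condition for the behavior $\rho^nn^{-3/2}$. For laws with positive drift and a heavy left tail, the same equivalence holds under a regularity condition and fails in general. When $S_n/a_n$ converges to an $\alpha$-stable variable $Z$ with $\beta=\P[Z<0]>0$, the sequence $w_n$ is regularly varying with index $2\beta-1-1/\alpha$, and we give its exact equivalent.
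\end{abstract}

\section{Introduction}

Let $(Y_i)_{i\geq1}$ be independent random variables with the same law $\mu$ on $\Z$, and set $S_0=0$, $S_n=Y_1+\cdots+Y_n$. The {\bf reflected random walk} is the Markov chain on $\N_0$ given by
$$X_{n+1}=|X_n+Y_{n+1}|.$$
We write $\P_x$ and $\E_x$ when $X_0=x$. Our subject is the behavior of $\P_x[X_n=y]$ as $n\to+\infty$.

Lalley \cite{L} treated this question for walks whose negative jumps are bounded. Essifi and Peign\'e \cite{EP} allowed unbounded jumps with exponential moments. They obtained the equivalent $C_yn^{-1/2}$ for centered laws and $C_{x,y}\rho^nn^{-3/2}$ for laws with positive drift. Ngo and Peign\'e \cite{NP} later proved an invariance principle.

The chain $(X_n)$ is the absolute value of an oscillating random walk in the sense of Kemperman \cite{K}. For such walks, Peign\'e, Pham and Vo \cite{PPV} proved local limit theorems. In the centered case they assume a finite variance and a moment of order $3+\delta$ for the jumps towards the origin. In the case of exponential decay they assume that the Laplace transform reaches its minimum inside its domain. A recent preprint of Elvey Price, Peign\'e and Wachtel \cite{EPW} is also devoted to the local limit theorem for oscillating walks. We have not had access to its text. It may contain cases of Theorems \ref{STABLE} and \ref{DRIFT} below, in particular that of finite variance, and we claim no priority for those cases.

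Our main purpose is to describe the return probabilities without assuming moments or any scaling limit. The only standing assumptions are the following.

\medskip
\noindent{\bf Hypotheses H}:

{\bf H1}: {\it $\mu$ is aperiodic, i.e.\ the differences of the points of its support generate $\Z$;}

{\bf H2}: {\it $\mu$ charges both $\Z^{*-}$ and $\Z^{*+}$.}
\medskip

The function $\hat\mu(t)=\sum_kt^k\mu(k)\in\,]0,+\infty]$ reaches its minimum $\rho_0$ over $t>0$ at a unique point $r_0$. We set
$$r=\min(r_0,1),\qquad \rho=\hat\mu(r),\qquad R=1/\rho .$$
The three conditions $r<1$, $\rho<1$, and ``$\E[Y_1]\in\,]0,+\infty]$ and $\hat\mu(t)<+\infty$ for some $t<1$'' are equivalent. For $n\geq1$ and $k\in\Z$, let
$$P_n(k)=\P[S_n=k],\quad p_n=P_n(0),\quad q_n(k)=P_n(-|k|),\quad d_n(k)=P_n(k)-P_n(-k),$$
and let $\theta_n=\sum_kq_n(k)=\P[S_n\leq0]+\P[S_n<0]$. We define symmetric measures on $\Z$ by $W_0=\delta_0$ and
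\begin{equation}\label{defW}
W_n=\sum_{c=1}^n\frac1{c!}\sum_{\substack{\ell_1+\cdots+\ell_c=n\\ \ell_i\geq1}}\frac{q_{\ell_1}*\cdots*q_{\ell_c}}{\ell_1\cdots\ell_c},
\qquad\text{and we set}\quad w_n=W_n(0).
\end{equation}
The sequence $\nu$ on $\N_0$ is defined by the identity of formal series
\begin{equation}\label{defnu}
\sum_{y\geq0}\nu(y)z^y=\Bigl(1+\sum_{k\geq1}(r^k+r^{-k})z^k\Bigr)\exp\Bigl(\sum_{k\geq1}z^k\sum_{n\geq1}\frac{R^nd_n(k)}n\Bigr).
\end{equation}
Finally, $h\equiv1$ when $r=1$, and when $r<1$
\begin{equation}\label{defh}
h(x)=\frac{H(x)}{H(0)}\qquad\text{with}\qquad H(x)=\sum_{n\geq0}R^n\sum_{k\in\Z}r^{|x-k|}W_n(k).
\end{equation}
The convergence of the series in $n$ is part of our main result.

\begin{theorem}\label{MAIN}
Assume Hypotheses {\bf H}. Then $h$ and $\nu$ are finite and positive, $w_{n+1}/w_n\to\rho$, and for all $x,y\in\N_0$
$$\P_x[X_n=y]\sim h(x)\,\nu(y)\,w_n\qquad\text{as } n\to+\infty .$$
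\end{theorem}

For recurrent chains, ratio limits of this kind go back to Kingman and Orey \cite{KO}, and invariant measures of the reflected walk are described in \cite{PW,V}. Theorem \ref{MAIN} does not require recurrence. This matters even for centered laws, which may give transient chains \cite{RF}.

The next two statements evaluate $w_n$. Suppose first that $S_n/a_n$ converges in law to a non degenerate variable $Z$, for some $a_n>0$. Then $Z$ is strictly stable with index $\alpha\in\,]0,2]$ and density $g$. Assume that $\beta=\P[Z<0]>0$. Let $B_i,\zeta_i$, $i\geq1$, be independent variables, where $B_i$ has density $2\beta(1-t)^{2\beta-1}$ on $]0,1[$ and $\zeta_i$ has density $g(-|t|)/2\beta$ on $\mathbb R$. We set
\begin{equation}\label{defSigma}
V_i=B_i\prod_{j<i}(1-B_j),\qquad \Sigma=\sum_{i\geq1}V_i^{1/\alpha}\zeta_i,\qquad L(t)=\exp\sum_{\ell\leq t}\frac{\theta_\ell-2\beta}\ell .
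\end{equation}

\begin{theorem}\label{STABLE}
Assume Hypotheses {\bf H} and that $S_n/a_n\to Z$ as above, with $\beta>0$. Then $r=1$, the function $L$ is slowly varying, $\Sigma$ has a continuous density $f$ with $f(0)>0$, and for any $y\in\N_0$, uniformly in $x\in\N_0$,
$$\P_x[X_n=y]=\frac{\nu(y)}{\Gamma(2\beta)}\,\frac{n^{2\beta-1}L(n)}{a_n}\Bigl(f\Bigl(\frac x{a_n}\Bigr)+o(1)\Bigr).$$
In particular, if $\E[Y_1]=0$ and $\sigma^2=\E[Y_1^2]<+\infty$, then for fixed $x,y$
$$\P_x[X_n=y]\sim\frac{\nu(y)}{\sigma\sqrt{2\pi n}}\,\exp\sum_{\ell\geq1}\frac{\P[S_\ell<0]-\P[S_\ell>0]}\ell .$$
\end{theorem}

The return probabilities are thus regularly varying with index $2\beta-1-1/\alpha$. The chain is recurrent if $\alpha\beta>1/2$ and transient if $\alpha\beta<1/2$, in agreement with \cite{RF}.

We now turn to walks which drift to $+\infty$. By Spitzer's criterion, these are the walks for which $\Theta=\sum_{n\geq1}\theta_n/n$ is finite.

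\begin{theorem}\label{DRIFT}
Assume Hypotheses {\bf H} and fix $x,y\in\N_0$.

$\bullet$ {\rm(a)} If $r<1$, then, with no further condition,
$$\P_x[X_n=y]\sim H(x)\,\nu(y)\,\frac{\P[S_n=0]}n .$$
Moreover, $\P_x[X_n=y]\sim C\gamma^nn^{-3/2}$ for some $C>0$ and $\gamma\in\,]0,1[$ if and only if $r<1$, $\sum_kk^2r^k\mu(k)<+\infty$ and $\sum_kkr^k\mu(k)=0$. In that case $\gamma=\rho$.

$\bullet$ {\rm(b)} If $\Theta<+\infty$ and
\begin{equation}\label{REG}
\sup\{P_m(-k)\ :\ n/2\leq m\leq n,\ k\geq0\}=O(p_n),
\end{equation}
then $r=1$ and $\P_x[X_n=y]\sim e^\Theta\nu(y)\,\P[S_n=0]/n$. This applies when $\mathfrak m=\E[Y_1]\in\,]0,+\infty[$ and $k\mapsto\mu(-k)$ is regularly varying with index $<-2$, and then
$$\P_x[X_n=y]\sim e^\Theta\,\nu(y)\,\mu(-\lfloor\mathfrak mn\rfloor).$$

$\bullet$ {\rm(c)} There exists a law satisfying {\bf H}, with positive mean and all polynomial moments, for which $\limsup_n\P_x[X_n=y]/\P[S_n=0]=+\infty$.
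\end{theorem}

By (c), the comparison with $\P[S_n=0]/n$ does not extend to all laws with positive drift. When $r=1$ and neither Theorem \ref{STABLE} nor (b) applies, Theorem \ref{MAIN} still holds, but we give no simpler expression for $w_n$ than (\ref{defW}).

The proofs do not use the process of reflections, whose spectral study is the source of moment conditions in \cite{EP,PPV}. We start from Kemperman's factorization, written in exponential form (Section 2). We then prove estimates on $P_n$ and $W_n$ which hold for every law satisfying {\bf H} (Section 3). Section 4 treats the case $r=1$ and Section 5 the walks with positive drift. Throughout, $C$ and $c$ denote positive constants which may change from line to line, and $\|\cdot\|_1$, $\|\cdot\|_\infty$ are the usual norms for functions on $\Z$.

\section{A factorization of the Green function}

The argument of this section is the Wiener-Hopf argument of Kemperman \cite{K} (see also \cite{Br}), specialized to the reflected walk. We work with formal power series in $s$ whose coefficients are absolutely convergent Laurent series on $|z|=1$. Set
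$$\mathfrak W(s,z)=\exp\sum_{n\geq1}\frac{s^n}n\sum_{k\in\Z}q_n(k)z^k,\qquad
\mathfrak D(s,z)=\exp\sum_{n\geq1}\frac{s^n}n\sum_{k\geq1}d_n(k)z^k .$$
The coefficient of $s^nz^k$ in $\mathfrak W$ is $W_n(k)$. We denote by $D_n(k)$ the corresponding coefficient of $\mathfrak D$. Let $\chi_0=1/2$ and $\chi_j=1$ for $j\geq1$.

\begin{proposition}\label{factor}
For all $x,y,n\in\N_0$,
\begin{equation}\label{formula}
\P_x[X_n=y]=\sum_{j=0}^y\chi_j\sum_{m=0}^nD_m(y-j)\bigl(W_{n-m}(j-x)+W_{n-m}(j+x)\bigr).
\end{equation}
In particular $\P_x[X_n=0]=W_n(x)$ and $\P_0[X_n=0]=w_n$.
\end{proposition}

\begin{proof}
Let $\mathfrak G(s,z)=\sum_ns^n\E_x[z^{X_n}]$. Since $z^{|k|}+z^{-|k|}=z^k+z^{-k}$, the definition of the chain gives
$$\mathfrak G(s,z)\bigl(1-s\hat\mu(z)\bigr)+\mathfrak G(s,1/z)\bigl(1-s\hat\mu(1/z)\bigr)=z^x+z^{-x}.$$
We have $P_n(k)=q_n(k)+1_{\{k\geq1\}}d_n(k)$, hence $(1-s\hat\mu(z))^{-1}=\mathfrak W(s,z)\mathfrak D(s,z)$. Also $\mathfrak W(s,1/z)=\mathfrak W(s,z)$. Multiplying the previous identity by $\mathfrak W$, we obtain
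$$\frac{\mathfrak G(s,z)}{\mathfrak D(s,z)}+\frac{\mathfrak G(s,1/z)}{\mathfrak D(s,1/z)}=(z^x+z^{-x})\,\mathfrak W(s,z).$$
The first term contains only nonnegative powers of $z$. Its coefficient of $z^j$, $j\geq0$, is therefore $\chi_j$ times that of the right hand side. Multiplication by $\mathfrak D$ gives (\ref{formula}).
\end{proof}

Differentiating $\mathfrak W$ with respect to $s$ yields
\begin{equation}\label{rec}
nW_n=\sum_{\ell=1}^nq_\ell*W_{n-\ell}.
\end{equation}
Keeping only some terms of (\ref{defW}), we also get
\begin{equation}\label{lower}
w_n\geq\frac{p_n}n,\qquad w_{2\ell}\geq\frac1{2\ell^2}\sum_{k\leq0}P_\ell(k)^2 .
\end{equation}

\section{Estimates without moments for classical random walks, and their applications}

\subsection{Ratio estimates for $P_n$}

The two facts of this subsection are classical \cite{CE,KO,Ne}. We include proofs because we need the second one with an exponential error term; the counting argument is that of Neveu \cite{Ne}.

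\begin{fact}\label{radius}
We have $P_n(k)\leq\rho_0^nr_0^{-k}$ and $p_n^{1/n}\to\rho_0$.
\end{fact}

\begin{proof}
The inequality follows from $\E[r_0^{S_n}]=\rho_0^n$. For large $N$, the restriction $\mu_N$ of $\mu$ to $[-N,N]$ satisfies {\bf H}. Let $\rho_N=\hat\mu_N(t_N)$ be the minimum of $\hat\mu_N$. The local limit theorem for the centered law $t_N^k\mu_N(k)/\rho_N$ gives $\liminf p_n^{1/n}\geq\rho_N$. By {\bf H2}, the $t_N$ stay in a compact subset of $]0,+\infty[$. If $t$ is a limit point, then $\hat\mu_M(t)\leq\lim\rho_N$ for every $M$, so that $\lim\rho_N\geq\hat\mu(t)\geq\rho_0$.
\end{proof}

Let $(f_n)$ and $(g_n)$ be sequences of nonnegative summable functions on $\Z$. We write $f_n\approx g_n$ if, for every $\lambda>1$, there exists $c>0$ such that
$$\|(f_n-\lambda g_n)_+\|_1+\|(g_n-\lambda f_n)_+\|_1=O(e^{-cn}).$$
This is an equivalence relation, and it is preserved when both sequences are translated in time or in space. If $f_n\approx g_n$ and $g_n(0)=e^{-o(n)}$, then $f_n(0)\sim g_n(0)$.

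\begin{fact}\label{flatP}
For all $m,k\in\Z$, we have $P_{n+m}(\cdot+k)\approx P_n$ and $q_{n+m}(\cdot+k)\approx q_n$. If $r_0=1$, then $P_{n+m}(k)\sim p_n$.
\end{fact}

\begin{proof}
Let $\mu(a)>0$ and $F_n=\#\{i\leq n:Y_i=a\}/(n\mu(a))$. By exchangeability, $\E[F_n;S_n=k]=P_{n-1}(k-a)$. Hence
$$\|(P_{n-1}(\cdot-a)-\lambda P_n)_+\|_1\leq\E[(F_n-\lambda)_+],\qquad
\|(P_n-\lambda P_{n-1}(\cdot-a))_+\|_1\leq\E[(1-\lambda F_n)_+].$$
Both bounds are exponentially small, by Hoeffding's inequality. The pairs $(m,k)$ such that $P_{n+m}(\cdot+k)\approx P_n$ form a subgroup of $\Z^2$. It contains $(1,a)$ for each $a$ in the support of $\mu$, so it equals $\Z^2$ by {\bf H1}.

Since $|k+1|-|k|=\pm1$, it follows that $q_n(\cdot+1)\approx q_n$. Likewise $q_{n+1}\approx q_n$. The last assertion follows from Fact \ref{radius}.
\end{proof}

\subsection{The sequence $p_n/n$}

Set $u_0=0$ and $u_n=p_n/n$. The next statement gives $(u_n)$ the convolution property of a subexponential sequence, whatever the tails of $\mu$.

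\begin{proposition}\label{bridge}
There exists $C>0$ such that $p_\ell\,p_{n-\ell}\leq C\ell^{-1/2}p_n$ for $1\leq\ell\leq n/2$. Consequently $\sum u_n<+\infty$ and, for all $M,n\geq1$,
\begin{equation}\label{subexp}
\sum_{M\leq\ell\leq n-M}u_\ell\,u_{n-\ell}\leq\frac C{\sqrt M}\,u_n .
\end{equation}
\end{proposition}

\begin{proof}
Replacing $\mu(k)$ by $r_0^k\mu(k)/\rho_0$ multiplies $p_n$ by $\rho_0^{-n}$ and leaves the first inequality unchanged. To prove it, we may thus assume $r_0=1$, so that $p_n=e^{-o(n)}$. Since $p_\ell p_{n-\ell}\leq p_n$, we may also assume $n$ large. We must bound $\mathbb Q[S_\ell=0]$, where $\mathbb Q=\P[\,\cdot\,|S_n=0]$.

Let $N=\lfloor n/2\rfloor$, $I=\{i\leq N:Y_i\neq Y_{N+i}\}$ and $\eta=\P[Y_1\neq Y_2]>0$. Hoeffding's inequality gives
$$\mathbb Q\bigl[|I|<\eta N/2\bigr]\leq e^{-cN}/p_n\leq C/n .$$
Under $\mathbb Q$ the $Y_i$, $i\leq n$, are exchangeable. Given $|I|$, the variable $J=|I\cap[1,\ell]|$ is therefore hypergeometric, with mean $\ell|I|/N$ and variance at most $\ell$. By Chebyshev's inequality, $\mathbb Q[J<\eta\ell/4]\leq C/\ell$.

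Now condition on the unordered pairs $\{Y_i,Y_{N+i}\}$, $i\leq N$. Then $S_\ell$ is a constant plus a sum of $J$ nonzero numbers with independent uniform signs. By the Erd\H os-Littlewood-Offord inequality \cite{Er}, such a sum takes a given value with probability at most $\binom J{\lfloor J/2\rfloor}2^{-J}\leq J^{-1/2}$. Hence $\mathbb Q[S_\ell=0]\leq C\ell^{-1/2}$.

Taking $n=2\ell$ gives $p_\ell=O(\ell^{-1/4})$, so $\sum u_n$ converges. For $\ell\leq n/2$ we get $u_\ell u_{n-\ell}\leq C\ell^{-3/2}u_n$, and (\ref{subexp}) follows.
\end{proof}

\begin{fact}\label{uw}
For all $n$, we have $\sum_{\ell\leq n}u_\ell w_{n-\ell}\leq Cw_n$.
\end{fact}

\begin{proof}
Let $U(s)=\sum u_ns^n$, and write $\preceq$ for the coefficientwise order. By (\ref{subexp}), $U^2\preceq CU$. Thus $U^{j+1}\preceq CU^j$ for $j\geq1$, and $Ue^U\preceq(1+C)e^U$. Isolating the terms $k=0$ in the exponent of $\mathfrak W$, we see that $\sum w_ns^n$ is the product of $e^U$ and a series with nonnegative coefficients. The claim follows.
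\end{proof}

\subsection{Ratio estimates for $W_n$}

We now transfer Fact \ref{flatP} to $W_n$. The error has to remain exponentially small in $n$, because the only general lower bound on $w_n$ when $r=1$ is $e^{-o(n)}$.

\begin{fact}\label{bad}
Let $0\leq b_\ell\leq q_\ell$ with $\|b_\ell\|_1\leq Ce^{-c\ell}$. For any $\varepsilon>0$,
$$\sum_{\ell=1}^nb_\ell*W_{n-\ell}\leq\varepsilon nW_n+e_n,$$
where $e_n\geq0$ and $\|e_n\|_1$ decays exponentially in $n$.
\end{fact}

\begin{proof}
In (\ref{defW}), replace each $q_\ell$ by $(q_\ell-b_\ell)+t^\ell b_\ell$. The result is a polynomial $\sum_{j=0}^nt^jW_{n,j}$ with $W_{n,j}\geq0$ and $\sum_jW_{n,j}=W_n$. Differentiating the corresponding exponential generating function at $t=1$ gives
$$\sum_jjW_{n,j}=\sum_{\ell=1}^nb_\ell*W_{n-\ell}.$$
Now take $t=e^{c/2}$. Since $\theta_\ell\leq2$, the sum $\sum_jt^j\|W_{n,j}\|_1$ is at most the coefficient of $s^n$ in
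$$(1-s)^{-2}\exp\Bigl(C\sum_{\ell\geq1}e^{-c\ell/2}s^\ell/\ell\Bigr),$$
which is $O(n)$. The function $e_n=n\sum_{j>\varepsilon n}W_{n,j}$ thus satisfies the inequality, and $\|e_n\|_1=O(n^2e^{-c\varepsilon n/2})$.
\end{proof}

\begin{proposition}\label{flatW}
For all $m,k\in\Z$, we have $W_{n+m}(\cdot+k)\approx W_n$.
\end{proposition}

\begin{proof}
Fix $\lambda>1$ and $\varepsilon\in\,]0,1[$. Let $q'_\ell$ be one of the four sequences $q_\ell(\cdot\pm1)$, $q_{\ell+1}$, $q_{\ell-1}$, with $q_0=0$. By Fact \ref{flatP}, the functions $b_\ell=(q_\ell-\lambda q'_\ell)_+$ satisfy the hypotheses of Fact \ref{bad}. Inserting $q_\ell\leq\lambda q'_\ell+b_\ell$ in (\ref{rec}), we get
$$(1-\varepsilon)\,nW_n\leq\lambda\sum_{\ell=1}^nq'_\ell*W_{n-\ell}+e_n .$$
By (\ref{rec}) again, the sum on the right is at most $nW_n(\cdot\pm1)$, $(n+1)W_{n+1}$ or $(n-1)W_{n-1}$ respectively. Since $\lambda$ and $\varepsilon$ are arbitrary, $W_n(\cdot+1)\approx W_n$ and $W_{n+1}\approx W_n$.
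\end{proof}

\section{The reflected random walk with spectral radius 1}

In this section $r=1$, that is $r_0\geq1$. This includes all centered laws.

\subsection{The return probabilities when $r=1$: proof of Theorem \ref{MAIN}}

We first check that $w_n^{1/n}\to1$. By Proposition \ref{factor}, the sequence $(w_n)$ is supermultiplicative. By (\ref{lower}) and Fact \ref{radius}, it is positive for large $n$. Hence $w_n^{1/n}$ converges. If $r_0=1$, the limit is $1$ because $w_n\geq p_n/n$.

If $r_0>1$, then $\rho_0<1$ and $\P[S_\ell>0]\leq\rho_0^\ell$. Fact \ref{radius}, applied to the symmetric law of $Y_1-Y_2$, gives $\sum_{k\in\Z}P_\ell(k)^2=e^{-o(\ell)}$. So $\sum_{k\leq0}P_\ell(k)^2=e^{-o(\ell)}$, and the second bound in (\ref{lower}) shows that the limit is again $1$.

Proposition \ref{flatW} now yields
\begin{equation}\label{ratioW}
W_{n+m}(k)\sim w_n\qquad\text{for all } m,k\in\Z .
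\end{equation}

It remains to pass to the limit in the sum over $m$ in (\ref{formula}). Let $\bar w$ be the sequence $w$ with its finitely many zero terms replaced by $1$. We call a real sequence $v=(v_m)_{m\geq0}$ {\it admissible} if $\sum|v_m|<+\infty$ and
$$\Delta_M(v):=\limsup_{n\to+\infty}\frac1{\bar w_n}\sum_{m=M}^n|v_m|\,\bar w_{n-m}\longrightarrow0\qquad\text{as } M\to+\infty .$$

\begin{fact}\label{adm}
For each $k\geq1$ the sequence $(d_m(k)/m)_m$ is admissible. For each $i\geq0$ the sequence $(D_m(i))_m$ is admissible.
\end{fact}

\begin{proof}
Suppose that $r_0=1$. Then $d_m(k)/m=o(u_m)$ by Fact \ref{flatP}, and $\sum u_m<+\infty$. By Fact \ref{uw}, $u*w\leq Cw$. Since $u\leq w$ and $\bar w_{n+1}\sim\bar w_n$, this gives $u*\bar w\leq C\bar w$, and admissibility follows. Suppose now that $r_0>1$. Then $d_m(k)=O(\rho_0^m)$ by Fact \ref{radius}, while $\bar w_{n-m}\leq C_\lambda\lambda^m\bar w_n$ for every $\lambda>1$. Admissibility follows again.

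An admissible sequence $v$ satisfies $|v|*\bar w\leq C\bar w$. If $v$ and $v'$ are admissible, the inequality
$$|v*v'|\,1_{[2M,\infty[}\leq(|v|1_{[M,\infty[})*|v'|+(|v'|1_{[M,\infty[})*|v|$$
thus gives $\Delta_{2M}(v*v')\leq C(\Delta_M(v)+\Delta_M(v'))$. So the admissible sequences form a unital algebra under convolution. Finally, $\sum_mD_m(i)s^m$ is a polynomial in the series $\sum_md_m(k)s^m/m$, $1\leq k\leq i$.
\end{proof}

By (\ref{ratioW}), $W_n(k)\leq C_k\bar w_n$ for all $n$. Cutting the sum in (\ref{formula}) at $m=M$, and letting $n$ and then $M$ tend to infinity, we obtain
$$\frac{\P_x[X_n=y]}{w_n}\longrightarrow\sum_{j=0}^y2\chi_j\sum_{m\geq0}D_m(y-j)=\nu(y).$$

To see that $\nu(y)>0$, note that $P_m(y)>0$ for some $m$, by {\bf H}. Take $m$ steps in the support of $\mu$ with sum $y$, and put the positive ones first. The resulting path stays in $\N_0$, so $\P_0[X_m=y]>0$. Since $\P_0[X_{n+m}=y]\geq w_n\P_0[X_m=y]$, we get
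\begin{equation}\label{pos}
\nu(y)\geq R^m\,\P_0[X_m=y]>0 .
\end{equation}
This proves Theorem \ref{MAIN} when $r=1$. \hfill$\Box$

\medskip
Suppose in addition that $\|W_n\|_\infty=O(w_n)$. Proposition \ref{flatW} then gives $\|W_{n-m}(\cdot+j)-W_n\|_\infty=o(w_n)$ for fixed $m$ and $j$. The same truncation shows that
\begin{equation}\label{unif}
\P_x[X_n=y]=\nu(y)W_n(x)+o(w_n)\qquad\text{uniformly in } x\in\N_0 .
\end{equation}

\subsection{The measures $W_n$ for asymptotically stable walks}

We now assume the hypotheses of Theorem \ref{STABLE} and set $\theta=2\beta$, so that $\theta_n\to\theta>0$. If $r$ were less than $1$, we would have $\P[S_n<0]\leq\rho^n\to0$; hence $r=1$.

We use the following standard facts \cite{F,IL}. The sequence $(a_n)$ is regularly varying with index $1/\alpha$, and may be chosen nondecreasing; we set $a_0=0$. For $0<\delta<\alpha$, we have $\sup_n\E[|S_n/a_n|^\delta]<+\infty$. The density $g$ is bounded and uniformly continuous, and it is positive on $]-\infty,0[$ because $\beta>0$. Finally, Gnedenko's local limit theorem gives
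\begin{equation}\label{gned}
\sup_{k\in\Z}\bigl|a_nq_n(k)-g(-|k|/a_n)\bigr|\longrightarrow0 .
\end{equation}

Let $\kappa_n=\|W_n\|_1$. Then
$$\sum_n\kappa_ns^n=\exp\sum_\ell\frac{\theta_\ell s^\ell}\ell\qquad\text{and}\qquad n\kappa_n=\sum_{\ell=1}^n\theta_\ell\kappa_{n-\ell}.$$
This is the partition function of random permutations with cycle weights $\theta_\ell$, and the asymptotics of $\kappa_n$ and of the cycle lengths used below are familiar in that setting \cite{BUV}.

\begin{fact}\label{mass}
The function $L$ is slowly varying and $\kappa_n\sim n^{\theta-1}L(n)/\Gamma(\theta)$.
\end{fact}

\begin{proof}
Since $\theta_\ell\to\theta$, the function $L$ is slowly varying and $\sum\kappa_ns^n\sim(1-s)^{-\theta}L(1/(1-s))$ as $s\uparrow1$. By Karamata's Tauberian theorem, $K_n=\kappa_0+\cdots+\kappa_n$ is equivalent to $n^\theta L(n)/\Gamma(1+\theta)$. The recursion gives first $\kappa_n\leq2K_n/n$, and then $n\kappa_n\sim\theta K_n$.
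\end{proof}

By (\ref{rec}), the probability $\pi_n=W_n/\kappa_n$ has the following description. Choose $\ell_1\in\{1,\ldots,n\}$ with
$$\P[\ell_1=\ell]=\frac{\theta_\ell\kappa_{n-\ell}}{n\kappa_n}.$$
Choose $\ell_2$ in the same way with $n-\ell_1$ in place of $n$, and continue until the $\ell_i$ add up to $n$. Given these lengths, let the $\xi_i$ be independent with laws $\tilde q_{\ell_i}$, where $\tilde q_\ell=q_\ell/\theta_\ell$. Then $\Sigma_n=\sum_i\xi_i$ has law $\pi_n$.

\begin{fact}\label{weak}
The variables $\Sigma_n/a_n$ converge in law to $\Sigma$.
\end{fact}

\begin{proof}
By Fact \ref{mass}, $n\P[\ell_1=\ell]\to\theta(1-t)^{\theta-1}$ when $\ell/n\to t\in\,]0,1[$. So $\ell_1/n$ converges in law to $B_1$. Iterating and using (\ref{gned}), we see that for each $J$ the vector $(\ell_i/n,\xi_i/a_n)_{i\leq J}$ converges in law to $(V_i,V_i^{1/\alpha}\zeta_i)_{i\leq J}$.

Fix $0<\delta<\min(\alpha,1)$ and let $A_n=\E[|\Sigma_n/a_n|^\delta]$, with $A_0=0$. Since $\inf\theta_\ell>0$, we have $\E[|\xi_1|^\delta]\leq Ca_n^\delta$, and therefore
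$$A_n\leq C+\E\bigl[(a_{n-\ell_1}/a_n)^\delta\bigr]\max_{j<n}A_j .$$
The expectation tends to $\E[(1-B_1)^{\delta/\alpha}]<1$, so $(A_n)$ is bounded. Given $\ell_1,\ldots,\ell_J$, the remainder $\sum_{i>J}\xi_i$ has law $\pi_{n-\ell_1-\cdots-\ell_J}$. Hence
$$\limsup_{n\to+\infty}\E\Bigl[\Bigl|\sum_{i>J}\xi_i/a_n\Bigr|^\delta\Bigr]\leq C\,\E\bigl[(1-B_1)^{\delta/\alpha}\bigr]^J,$$
which tends to $0$ as $J\to+\infty$. The series defining $\Sigma$ converges a.s., since $\sum_i\E[|V_i^{1/\alpha}\zeta_i|^\delta]<+\infty$. The fact follows.
\end{proof}

\begin{proposition}\label{LLT}
The variable $\Sigma$ has a bounded and uniformly continuous density $f$, with $f(0)>0$, and $\sup_k|a_n\pi_n(k)-f(k/a_n)|\to0$.
\end{proposition}

\begin{proof}
Let $\ell^*=\max_i\ell_i$. We first show that
\begin{equation}\label{longest}
\P[\ell^*\leq n/t]\leq Ce^{-t/2}\qquad\text{for all } n\geq1,\ t\geq2 .
\end{equation}
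Define $\kappa'_j$ like $\kappa_j$, with $\theta_\ell$ replaced by $\theta_\ell1_{\{\ell\leq n/t\}}$. Comparing the two recursions shows that the probability in (\ref{longest}) is $\kappa'_n/\kappa_n$. Let $s=e^{t/n}$, so that $s^\ell\leq1+2\ell t/n$ for $\ell\leq n/t$. Then
$$n\kappa'_n\leq2\sum_{j\geq n/2}\kappa'_j\leq2s^{-n/2}\exp\sum_{\ell\leq n/t}\frac{\theta_\ell s^\ell}\ell\leq2e^{4-t/2}\exp\sum_{\ell\leq n}\frac{\theta_\ell}\ell .$$
The last exponential is $O(n\kappa_n)$ by Fact \ref{mass}, which proves (\ref{longest}).

Given the lengths, the law of $\Sigma_n$ is the convolution of $\tilde q_{\ell^*}$ with a probability measure. Hence
$$\|\pi_n\|_\infty\leq\E\bigl[\|\tilde q_{\ell^*}\|_\infty\bigr],\qquad
\|\pi_n(\cdot+j)-\pi_n\|_\infty\leq\E\bigl[\|\tilde q_{\ell^*}(\cdot+j)-\tilde q_{\ell^*}\|_\infty\bigr].$$
By (\ref{gned}) and regular variation, $a_n\|\tilde q_\ell\|_\infty\leq C(n/\ell)^{1+1/\alpha}$ for $\ell\leq n$. By (\ref{longest}), $a_n\|\pi_n\|_\infty$ is thus bounded. For the same reason, the contribution of the event $\{\ell^*\leq n/t\}$ to both expectations, multiplied by $a_n$, tends to $0$ as $t\to+\infty$, uniformly in $n$ and $j$. On the complementary event we use (\ref{gned}) and the uniform continuity of $g$. We obtain
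$$\lim_{\eta\to0}\ \limsup_{n\to+\infty}\ \sup_{|j|\leq\eta a_n}a_n\|\pi_n(\cdot+j)-\pi_n\|_\infty=0 .$$
So $a_n\pi_n(k)$ is uniformly close to its average over $[k,k+\eta a_n]$ when $\eta$ is small and $n$ is large. The variable $\Sigma$ has no atom. By Fact \ref{weak}, this average is therefore $\eta^{-1}\P[\Sigma-k/a_n\in[0,\eta]]+o(1)$, uniformly in $k$. It follows that the functions $t\mapsto a_n\pi_n(\lfloor ta_n\rfloor)$ converge uniformly. Their limit $f$ is bounded and uniformly continuous, and it is a density of $\Sigma$.

Finally, condition on $(V_i)_{i\geq1}$ and $(\zeta_i)_{i\geq3}$. The conditional density of $\Sigma$ is a translate of the convolution of two bounded and a.e.\ positive densities, so it is continuous and positive. By Fatou's lemma, $f(0)=\lim_{\eta\to0}\P[|\Sigma|\leq\eta]/2\eta>0$.
\end{proof}

\subsection{The return probabilities in the stable case: proof of Theorem \ref{STABLE}}

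By Fact \ref{mass} and Proposition \ref{LLT}, uniformly in $x$,
$$W_n(x)=\frac{n^{\theta-1}L(n)}{\Gamma(\theta)\,a_n}\bigl(f(x/a_n)+o(1)\bigr).$$
Since $f$ is bounded and $f(0)>0$, we have $\|W_n\|_\infty=O(w_n)$. The first assertion now follows from (\ref{unif}).

If $\mu$ is centered with finite variance, take $a_n=\sigma\sqrt n$. Then $\theta=1$ and the $\zeta_i$ are standard Gaussian. Since $\sum V_i=1$, so is $\Sigma$. Moreover $\theta_\ell-1=\P[S_\ell<0]-\P[S_\ell>0]$. The series $\sum_\ell(\P[\pm S_\ell>0]-1/2)/\ell$ converge by a theorem of Spitzer \cite[XVIII.5]{F}, so $L(n)$ tends to the exponential in the statement. \hfill$\Box$

\section{The reflected random walk with positive drift}

\subsection{The change of measure and its consequences}

In this subsection and the next one, $r=r_0<1$. Let $\mu^\circ(k)=Rr^k\mu(k)$; the superscript $\circ$ marks the quantities attached to this law. It satisfies {\bf H} and its generating function is minimal at $1$, but it need not be centered. We have
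$$R^nP_n(k)=r^{-k}P^\circ_n(k),\qquad u_n^\circ=R^np_n/n .$$
Let $\bar u$ be the sequence $u^\circ$ with its finitely many zero terms replaced by $1$.

Let $\mathcal A$ be a commutative unital Banach algebra. We denote by $\mathcal S(\mathcal A)$ the set of sequences $v=(v_n)_{n\geq0}$ in $\mathcal A$ for which $\Lambda(v)=\lim v_n/\bar u_n$ exists, and we write ${\bf s}(v)=\sum_nv_n$. The next statement is in the manner of Chover, Ney and Wainger \cite{CNW}. Its hypotheses hold here for every $\mu$, thanks to Proposition \ref{bridge}.

\begin{fact}\label{alg}
The set $\mathcal S(\mathcal A)$ is stable under convolution and under the convolution exponential, and
$$\Lambda(v*v')=\Lambda(v){\bf s}(v')+{\bf s}(v)\Lambda(v'),\qquad\Lambda(e^v)=\Lambda(v)\,e^{{\bf s}(v)} .$$
\end{fact}

\begin{proof}
Apply Fact \ref{flatP} and Proposition \ref{bridge} to $\mu^\circ$. They show that $\bar u$ is summable, that $\bar u_{n+1}\sim\bar u_n$, and that $\bar u$ satisfies (\ref{subexp}) for large $M$. Splitting $(v*v')_n$ into its first $M$ terms, its last $M$ terms and the rest gives the first formula. The same splitting gives $\bar u*\bar u\leq C\bar u$. So $\mathcal S(\mathcal A)$ is a Banach algebra for the norm $C\sup_n\|v_n\|/\bar u_n$, on which $\Lambda$ and ${\bf s}$ are continuous. The second formula follows by summing $\Lambda(v^{*j})/j!=\Lambda(v){\bf s}(v)^{j-1}/(j-1)!$ over $j\geq1$.
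\end{proof}

\begin{proposition}\label{tiltW}
The series ${\bf W}=\sum_nR^nW_n$ converges in $\ell^1(\Z)$, and $R^nW_n/\bar u_n\to r^{|\cdot|}*{\bf W}$ in $\ell^1(\Z)$.
\end{proposition}

\begin{proof}
Let $v_0=0$ and $v_n=R^nq_n/n$. For large $n$,
$$\frac{v_n(k)}{\bar u_n}=r^{|k|}\,\frac{P_n^\circ(-|k|)}{p_n^\circ},$$
which tends to $r^{|k|}$ by Fact \ref{flatP}. Fix $\lambda\in\,]1,1/r[$. By Facts \ref{radius} and \ref{flatP}, for large $n$ we have $P_n^\circ(k-1)\leq\lambda P_n^\circ(k)+p_n^\circ$ for all $k$. By induction, $P_n^\circ(-k)\leq(k+1)\lambda^kp_n^\circ$ for $k\geq0$. By dominated convergence, $v\in\mathcal S(\ell^1(\Z))$ with $\Lambda(v)=r^{|\cdot|}$. Since $(R^nW_n)_n=e^v$, Fact \ref{alg} concludes the proof.
\end{proof}

\subsection{The return probabilities when $r<1$: proof of Theorems \ref{MAIN} and \ref{DRIFT}(a)}

Fix $x$ and $y$, and work in the algebra $\mathcal A=\mathbb C[z]/(z^{y+1})$. By Fact \ref{flatP},
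$$\frac{R^nd_n(k)}{n\bar u_n}\longrightarrow r^{-k}-r^k .$$
By Fact \ref{alg}, the coefficients of $\mathfrak D(Rs,z)$, as a series in $s$, thus form an element of $\mathcal S(\mathcal A)$. Its sum is $\mathfrak D(R,z)$, and its image under $\Lambda$ is $\mathfrak D(R,z)\sum_{k\geq1}(r^{-k}-r^k)z^k$.

Set $F(k)={\bf W}(k-x)+{\bf W}(k+x)$; this is an even function of $k$. We apply Proposition \ref{tiltW} and the product rule of Fact \ref{alg} to (\ref{formula}). The ratio $R^n\P_x[X_n=y]/\bar u_n$ converges to the coefficient of $z^y$ in $\mathfrak D(R,z)\sum_{j\geq0}E_jz^j$, where
\begin{align*}
E_j&=\chi_j\sum_{k\in\Z}F(k)r^{|j-k|}+\sum_{k=0}^{j-1}\chi_kF(k)\,(r^{k-j}-r^{j-k})\\
&=\sum_{k\geq0}\chi_kF(k)\Bigl(\chi_j\bigl(r^{|j-k|}+r^{j+k}\bigr)+1_{\{k<j\}}\bigl(r^{k-j}-r^{j-k}\bigr)\Bigr).
\end{align*}
In both cases $k<j$ and $k\geq j$, the large bracket equals $\chi_j(r^j+r^{-j})r^k$. Moreover
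$$\sum_{k\geq0}\chi_kF(k)r^k=\frac12\sum_{k\in\Z}F(k)r^{|k|}=H(x).$$
Hence $E_j=\chi_j(r^j+r^{-j})H(x)$. Comparing with (\ref{defnu}), we get
$$\frac{n\,\P_x[X_n=y]}{p_n}\longrightarrow H(x)\nu(y).$$
Here $H(x)\geq r^x>0$ and $\nu(0)=1$. In particular $w_n\sim H(0)p_n/n$, so $w_{n+1}/w_n\to\rho$ by Fact \ref{flatP}. The argument which gave (\ref{pos}) applies without change. This completes the proof of Theorem \ref{MAIN} and proves the first assertion of (a).

We now prove the criterion in (a). By Theorem \ref{MAIN}, an equivalent $C\gamma^nn^{-3/2}$ with $\gamma<1$ forces $\gamma=\rho$ and $r<1$. When $r<1$, such an equivalent holds exactly when $\sqrt n\,p_n^\circ$ has a finite positive limit. If $\mu^\circ$ has finite variance, the local limit theorem shows that this happens if and only if $\mu^\circ$ is centered.

If the variance is infinite, let $\varphi$ be the characteristic function of $\mu^\circ$. By Fatou's lemma, $(1-|\varphi(t)|^2)/t^2\to+\infty$ as $t\to0$. By {\bf H1}, $|\varphi(t)|\leq e^{-ct^2}$ on $[-\pi,\pi]$. Dominated convergence then gives $\sqrt n\,p_n^\circ\leq\sqrt n\int_{-\pi}^\pi|\varphi(t)|^ndt\to0$. \hfill$\Box$

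\subsection{Heavy left tails: proof of Theorem \ref{DRIFT}(b)}

Iterating (\ref{REG}), we find $\gamma>0$ such that, for large $n$,
$$\|q_\ell\|_\infty\leq C(n/\ell)^\gamma p_n\qquad\text{for } 1\leq\ell\leq n .$$
In particular $p_n\geq cn^{-\gamma}$, so $r_0=1$.

Consider a term of (\ref{defW}) with $j$ parts, and let $i$ be the first index for which $\ell_i$ is maximal. Then $\ell_i\geq n/j$, so
$$\frac1{u_n}\,\frac{q_{\ell_1}*\cdots*q_{\ell_j}(0)}{\ell_1\cdots\ell_j}\leq Cj^{\gamma+1}\prod_{i'\neq i}\frac{\theta_{\ell_{i'}}}{\ell_{i'}} .$$
Fix $j$, $i$ and the lengths $\ell_{i'}$, $i'\neq i$, and let $n\to+\infty$. By Fact \ref{flatP} and (\ref{REG}), $q_{\ell_i}/p_n$ tends to $1$ pointwise and boundedly. The left hand side therefore tends to $\prod_{i'\neq i}\theta_{\ell_{i'}}/\ell_{i'}$. By dominated convergence,
$$\frac{w_n}{u_n}\longrightarrow\sum_{j\geq1}\frac{j\,\Theta^{j-1}}{j!}=e^\Theta,$$
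and Theorem \ref{MAIN} gives the first assertion.

Assume now that $\mathfrak m\in\,]0,+\infty[$ and that $\phi(t)=\mu(-\lfloor t\rfloor)$ is regularly varying with index $<-2$. Then $\Theta<+\infty$. We check (\ref{REG}) and $p_n\sim n\phi(\mathfrak mn)$ by the usual one big jump argument (compare \cite{Do}).

Choose $\delta\in\,]0,1/2]$ such that $\E[(Y_1^-)^{1+2\delta}]<+\infty$. For $\varepsilon\in\,]0,\mathfrak m[$, let $N=\#\{i\leq n:Y_i\leq-\varepsilon n\}$ and $t=\delta\log n/(\varepsilon n)$. We have $e^a\leq1+a+a^{1+2\delta}e^a$ for $a\geq0$, and $t^{2\delta}e^{t\varepsilon n}\to0$. Hence
$$\E[e^{-tY_1};Y_1>-\varepsilon n]\leq1-t(\mathfrak m+o(1)),$$
and so $\P[S_n\leq0,N=0]\leq n^{-\delta\mathfrak m/\varepsilon+o(1)}$. We fix $\varepsilon$ so small that this bound is $o(n\phi(n))$.

Since $\sup_{j\geq\varepsilon n}\mu(-j)=O(\phi(n))$, we have $\P[S_n=-k,N\geq1]=O(n\phi(n))$, uniformly in $k$. Thus $\|q_n\|_\infty=O(n\phi(n))$. By the law of large numbers and bounded convergence,
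$$\E[N;S_n=0]=n\,\E[\mu(-S_{n-1});S_{n-1}\geq\varepsilon n]\sim n\phi(\mathfrak mn).$$
Finally,
$$\E[N(N-1);S_n=0]\leq Cn^2\,\P[Y_1\leq-\varepsilon n]\,\phi(n)=o(n\phi(n)).$$
Since $0\leq N-1_{\{N\geq1\}}\leq N(N-1)$, we conclude that $p_n\sim n\phi(\mathfrak mn)$, and (\ref{REG}) follows. \hfill$\Box$

\subsection{A counterexample: proof of Theorem \ref{DRIFT}(c)}

For $j\geq2$, let $N_j=2^{3^j}$ and $\mu(-N_j)=e^{-\sqrt{N_j}}$. Let $\mu(0)=1/2$, and put the remaining mass at $1$. This law satisfies {\bf H}, has all polynomial moments, and its mean $\mathfrak m$ lies in $]0,1[$. Take $n=N_j/2$ with $j$ large.

All steps are at most $1$. On the event $\{S_n=0\}$, no step can thus be $\leq-N_j$, so all steps are $\geq-N_{j-1}$. Let $t=1/N_{j-1}=N_j^{-1/3}$. Since $e^a\leq1+a+a^2$ for $a\leq1$,
$$\E[e^{-tY_1};Y_1\geq-N_{j-1}]\leq1-t\mathfrak m+t^2\E[Y_1^2]\leq1-t\mathfrak m/2 .$$
Hence $p_n\leq\exp(-\mathfrak mN_j^{2/3}/4)$.

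On the other hand, let $\ell=n/2$. The law of large numbers gives $\P[|S_{\ell-1}|\leq\ell]\geq1/2$. Adding one step equal to $-N_j$, we get $\P[-2N_j\leq S_\ell\leq0]\geq e^{-\sqrt{N_j}}/2$. By (\ref{lower}) and the Cauchy-Schwarz inequality,
$$w_n\geq c\,N_j^{-3}\,e^{-2\sqrt{N_j}} .$$
So $w_n/p_n\to+\infty$ along this sequence, and Theorem \ref{MAIN} gives the same for $\P_x[X_n=y]/p_n$. \hfill$\Box$

\end{document}
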